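# An elementary proof of Pottmeyer's theorem on heights of totally $p$-adic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pottmeyer characterized the rational maps that have only finitely many totally $p$-adic preperiodic points, and proved a gap for their canonical heights. His proof uses equidistribution of small points and Rivera-Letelier's theory of dynamics on the Berkovich line. We give a short proof that uses neither. It rests on one Vandermonde determinant, a rearrangement of finite sets, and Vieta's formula for the product of the roots of a polynomial. An addendum proves the converse that Pottmeyer conjectured.

## 1. Introduction

Let $K$ be a number field and $v$ a place of $K$ above a prime $p$. Fix a $K$-embedding $\overline{\mathbb Q}\subset\mathbb C_v$ and put
$$K^{tv}=\{\alpha\in\overline{\mathbb Q}:\ \sigma(\alpha)\in K_v\text{ for all }\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)\}.$$

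Let $f\in\overline{\mathbb Q}(x)$ have degree $d\ge2$, iterates $f^n$ and canonical height $\hat h_f$. Its classical Julia set $J(f)\subset\mathbb P^1(\mathbb C_v)$ is the complement of the largest open set on which the iterates are equicontinuous for the chordal metric $\rho$. The field $K^{tv}$ has the *Bogomolov property* relative to $\hat h_f$ if $\hat h_f$ has a positive lower bound on $\mathbb P^1(K^{tv})\setminus\operatorname{PrePer}(f)$.

**Theorem 1** (Pottmeyer [P2, Theorem 1.1]). *The following conditions are equivalent, and each implies the Bogomolov property of $K^{tv}$ relative to $\hat h_f$.*

- (i) *For some $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)$, the set $J(\sigma(f))$ is empty or is not contained in $\mathbb P^1(K_v)$.*
- (ii) *$\operatorname{PrePer}(f)\cap\mathbb P^1(K^{tv})$ is finite.*
- (iii) *$\operatorname{Per}(f)\not\subset\mathbb P^1(K^{tv})$.*

*If $f$ is a polynomial, they are also equivalent to*

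- (iv) *$\operatorname{PrePer}(f)\not\subset\mathbb P^1(K^{tv})$.*

### Previous work

Baker and Hsia [BH] obtained height gaps on totally $p$-adic numbers for a class of polynomials. Fili and Miner [FM] and Pottmeyer [P1] proved a criterion that yields (ii) and the Bogomolov property from (i). For polynomials, [FM] also gives a converse, using Rumely's Fekete–Szegő theorem with splitting conditions.

The only proof of the whole theorem that I know is that of [P2]. It is a deduction from three bodies of theory:

1. the equidistribution theorem for small points on the Berkovich line [BR1, CL, FRL, Y];
2. the construction of the canonical measure and the comparison of its support with $J(f)$ [BR2, Chapter 10];
3. two theorems of Rivera-Letelier, on the density of repelling Berkovich periodic points and on maps with two non-repelling periodic points ([RL]; [BR2, 10.88 and 10.101]).

### What is new

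Sections 2–5 prove Theorem 1 in full without any of these. They use no Berkovich space, canonical measure, Green's function or capacity. The proof has two independent halves.

- **Small points (§3).** By the product formula, points of small height nearly maximize a weighted Vandermonde product. If they accumulate in the wrong place, an explicit rearrangement makes that product too large.
- **Periodic points (§4).** If $f$ fixes $0$ and $\infty$, the product of the preimages of $b$ is proportional to $b$. This fact and the pigeonhole principle replace Rivera-Letelier's theorems.

The determinant estimate goes back to Mahler [M]. The basis we use is a special case of the one in Baker [B], who builds on [BR1]. Applying it to a single large iterate lets us dispense with local canonical heights and resultants. Lemma 5(b) is a finite substitute for the positivity of energy used in [BR1, FRL]. The statement of Proposition 6 is known from Berkovich theory ([RL]; see also [Ro, Proposition 3.19]). To my knowledge, the rearrangement argument and the proof of Proposition 6 are new.

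Section 6 is not needed for Theorem 1. It proves the conjecture of [P2] that the Bogomolov property alone implies (i).

## 2. Preliminaries

Besides the product formula, we use the following textbook facts [S].

- The canonical height $\hat h_f=\lim d^{-n}h\circ f^n$ satisfies $|\hat h_f-h|\le C_0$ for a constant $C_0$, and $\hat h_f\circ f=d\,\hat h_f$. It vanishes exactly on $\operatorname{PrePer}(f)$. Here $h$ is the absolute logarithmic Weil height.
- Nonconstant rational maps are open, and Lipschitz for $\rho$. Consequently $f^{-1}(J(f))=J(f)=J(f^n)$, and Julia sets are compatible with Möbius conjugation.

Normalize $|p|=1/p$. Write $J=J(f)$ and $Z=\mathbb P^1(K_v)$; the set $Z$ is compact. Put $B(a,r)=\{x\in\mathbb C_v:|x-a|\le r\}$. We call this ball a *disc* if $r\in|\mathbb C_v^*|$, and write $\|\cdot\|_B$ for the supremum norm on a disc $B$.

The next lemma is standard; part (c) is Hsia's version of Montel's theorem [H]. We include the proofs.

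**Lemma 2.**

- (a) *A rational function with no zero or pole in a disc has constant absolute value there.*
- (b) *Polynomials $H_1,H_2$ with $\|H_1-H_2\|_B<\|H_1\|_B$ have the same number of roots in the disc $B$, counted with multiplicity.*
- (c) *If all iterates of $f$ omit the same two values on an open set $W$, then $W\cap J=\emptyset$.*
- (d) *A nonempty set $X\subset J$ with $f^{-1}(X)\subset X$ is infinite.*

*Proof.* (a) Let $\phi$ be the function, $r$ the radius, and $x\ne y$ points of the disc. The numbers $u$ with $|u-1|<|x-y|/r$ form a multiplicative group. This group contains $(x-z)/(y-z)$ for every $z$ outside the disc. Factoring $\phi$ gives
$$|\phi(x)/\phi(y)-1|<|x-y|/r\le1. \tag{1}$$

(b) Normalize so that $B=B(0,1)$ and $\|H_1\|_B=1$. The two polynomials then have the same nonzero reduction, and its degree counts their roots in $B$.

(c) The claim is local. After Möbius changes in source and target, $W$ is a disc and the omitted values are $0,\infty$. Since $\rho(s,t)\le|s/t-1|$, inequality (1) gives equicontinuity.

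(d) If $X$ is finite, counting shows that $f$ permutes $X$ and that each point of $X$ has only one preimage. So $X$ consists of critical periodic points. An iterate of $f$ maps a small neighbourhood of such a point into itself. By (c), the point is not in $J$. ∎

## 3. Small points

A *small sequence* for $f$ is a sequence of distinct $\alpha_n\in\overline{\mathbb Q}$ with $\hat h_f(\alpha_n)\to0$.

**Proposition 3.** *If $K^{tv}$ contains a small sequence for $f$, then $\emptyset\ne J\subset Z$.*

Let $L\supset K$ be a number field over which $f$ is defined, and let $G=\operatorname{Gal}(\overline{\mathbb Q}/L)$. Means over $\tau\in G$ are taken over any sufficiently large finite quotient of $G$.

### 3.1. A determinant

For $m\ge1$, write $f^m=P/Q$ with coprime $P,Q\in L[x]$, and put
$$D=d^m,\qquad N=D^2.$$
The $N$ polynomials
$$b_{ij}=x^iP^jQ^{D-1-j}\qquad(0\le i,j<D)$$
have degree less than $N$. They are linearly independent, because $1,x,\dots,x^{D-1}$ is a basis of $L(x)$ over $L(f^m)$. So they form a basis of the polynomials of degree less than $N$. Vandermonde's formula gives
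$$\det\big(b_{ij}(a_k)\big)=c\prod_{k<l}(a_k-a_l)$$
for all $a_1,\dots,a_N$, with a constant $c\in L^*$ whose value we never need.

Each $|b_{ij}(x)|$ is at most
$$w(x)=\big(\max(1,|x|)\cdot\max(|P(x)|,|Q(x)|)\big)^{D-1}.$$
Hence, by the ultrametric inequality, every $N$-element set $A=\{a_1,\dots,a_N\}\subset\mathbb C_v$ satisfies
$$\delta(A):=\sum_k\log w(a_k)-\sum_{k<l}\log|a_k-a_l|-\log|c|\ \ge\ 0. \tag{2}$$

**Lemma 4.** *There is a constant $C$, independent of $m$, with the following property. If $A\subset\overline{\mathbb Q}$ consists of $N$ points with $\hat h_f\le1/D$, then the mean of $\delta(\tau A)$ over $\tau\in G$ is at most $CD^3$.*

*Proof.* Take a finite Galois extension $M/L$ containing $A$. For each place $u$ of $M$, let $|\cdot|_u$ extend the standard absolute value on $\mathbb Q$, and define $\delta_u(A)$ by the formula in (2). Give $u$ the weight $n_u=[M_u:\mathbb Q_u]/[M:\mathbb Q]$. By the product formula,
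$$\sum_u n_u\delta_u(A)=(D-1)\sum_{a\in A}\big(h(a)+h(f^m(a))\big)\le(2C_0+2)D^3 .$$

At finite places, $\delta_u(A)\ge0$. At infinite places, whose total weight is $1$, expanding the determinant gives
$$\delta_u(A)\ge-\log N!\ge-2D^2\log D\ge-D^3.$$

The places $|x|_u=|\tau x|$, for $\tau\in\operatorname{Gal}(M/L)$, are all the places above one place of $L$. They have equal weights, with total at least $1/[L:\mathbb Q]$. Each arises from equally many $\tau$, and satisfies $\delta_u(A)=\delta(\tau A)$. So $C=[L:\mathbb Q](2C_0+3)$ works. ∎

### 3.2. Two rearrangements

**Lemma 5.** *Let $B=B(y,r)$ be a disc. Let $S\subset\mathbb C_v$ have $N$ elements, $t$ of which lie in $B(y,r/p)$.*

- (a) *If $w$ is constant on $B$, then $\delta(S)\ge\binom t2\log p$.*
- (b) *If $T\subset\mathbb C_v$ has $N$ elements and is disjoint from $S\cup B$, then $\delta(S)+\delta(T)\ge\lfloor t^2/4\rfloor\log p$.*

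*Proof.* (a) Move the points of $S\cap B$ to points of $B$ at mutual distance exactly $r$. This is possible because the residue field is infinite. No value of $w$ changes, no distance decreases, and $\binom t2$ distances grow by a factor of at least $p$. Apply (2) to the new set.

(b) List $S\cup T$ so that the points in any ball are consecutive. To do this, split the set into the classes of the equivalence relation "distance less than the diameter", list each class inductively, and concatenate the lists.

Deal the listed points alternately into two $N$-element sets $S'$ and $T'$. Suppose a ball contains $i,j,i',j'$ points of $S,T,S',T'$ respectively. Then $i+j=i'+j'$ and $|i'-j'|\le1$, so
$$\binom i2+\binom j2-\binom{i'}2-\binom{j'}2=\Big\lfloor\frac{(i-j)^2}4\Big\rfloor. \tag{3}$$

Let $n_s(S)$ be the number of two-element subsets of $S$ of diameter at most $s$. For large $R$, write $-\log|a-a'|=\int_{|a-a'|}^R ds/s-\log R$ in (2). The terms involving $w$, $c$ and $\log R$ cancel, leaving
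$$\delta(S)+\delta(T)-\delta(S')-\delta(T')=\int_0^R\big(n_s(S)+n_s(T)-n_s(S')-n_s(T')\big)\frac{ds}s .$$
The expression in parentheses is the sum of (3) over the balls of radius $s$, so it is nonnegative. For $r/p\le s\le r$, the ball $B(y,s)$ has $i\ge t$ and $j=0$. The integral is therefore at least $\lfloor t^2/4\rfloor\log p$. Apply (2) to $S'$ and $T'$. ∎

### 3.3. Proof of Proposition 3

Call a set $W\subset\mathbb P^1(\mathbb C_v)$ *heavy* if there are $\eta>0$ and a small sequence $(\alpha_n)$ such that, for every $n$, a proportion at least $\eta$ of the orbit $G\alpha_n$ lies in $W$. The sequence need not lie in $K^{tv}$. Let $X$ be the set of points all of whose neighbourhoods are heavy.

**Step 1: $X\ne\emptyset$.** By hypothesis, $Z$ is heavy. If a finite union of sets is heavy, then so is one of them, by passing to a subsequence. So the compact set $Z$ cannot be covered by open sets that are not heavy.

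**Step 2: $f^{-1}(X)\subset X$.** Since $f$ is open, it suffices to show that $W$ is heavy whenever $f(W)$ is. Take $\eta$ and $(\alpha_n)$ for $f(W)$. The $G$-stable set $f^{-1}(G\alpha_n)$ has at most $d\cdot\#G\alpha_n$ points, and at least $\eta\cdot\#G\alpha_n$ of them lie in $W$. So one of its orbits has a proportion at least $\eta/d$ in $W$. Choose $\beta_n$ in that orbit with $f(\beta_n)=\alpha_n$. Omitting $\infty$ if it occurs, the $\beta_n$ form a small sequence.

**Step 3: $X\subset J\cap Z$.** Let $y\in X$. The map $x\mapsto1/x$ preserves $h$, $\rho$, $Z$ and $\mathbb P^1(K^{tv})$, so after conjugating by it we may assume $|y|\le1$.

Consider any disc $B=B(y,r)$ with $r\le1$, chosen independently of $m$. Take $\eta$ and a small sequence for the heavy set $B(y,r/p)$. For each $m$, let $A$ consist of $N$ terms of this sequence with $\hat h_f\le1/D$. Then $t_\tau=\#(\tau A\cap B(y,r/p))$ has mean at least $\eta N$. By Cauchy–Schwarz,
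$$\operatorname{mean}(t_\tau^2)\ge\eta^2D^4. \tag{4}$$

Suppose $y\notin J$. Choose $B$ so small that $\rho(f^m(x),f^m(y))<1$ for all $x\in B$ and all $m$. For each $m$, either $|f^m|\le1$ throughout $B$ or $|f^m|>1$ throughout $B$. In the first case, $Q$ has no zero in $B$ and $w=|Q|^{D-1}$ there. In the second case the same holds with $P$ in place of $Q$. Thus $w$ is constant on $B$, by Lemma 2(a). Lemma 5(a) with $S=\tau A$, together with Lemma 4, gives $\operatorname{mean}(t_\tau^2)=O(D^3)$. This contradicts (4) as $m\to\infty$.

Suppose $y\notin Z$. Choose $B$ disjoint from $Z$. By hypothesis there is a set $A_0\subset K^{tv}\setminus A$ of $N$ points with $\hat h_f\le1/D$. Every $\tau A_0$ lies in $Z$, and so misses $B$. Apply Lemma 5(b) with $S=\tau A$ and $T=\tau A_0$, and Lemma 4 to both $A$ and $A_0$. Again $\operatorname{mean}(t_\tau^2)=O(D^3)$, contradicting (4).

**Conclusion.** Steps 1 and 3 show that $J\ne\emptyset$. By Lemma 2(d), $X$ is infinite. Since $f^{-n}(X)\subset X\subset Z$, all iterates omit $X$ on the open complement of $Z$. Lemma 2(c) gives $J\subset Z$. ∎

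## 4. Periodic points

**Proposition 6.** *If $J$ is nonempty and compact, then at most one periodic point of $f$ lies outside $J$.*

*Proof.* Suppose there are two. After passing to an iterate and conjugating, we may assume that $f$ fixes $0$ and $\infty$, and that $J\subset\mathbb C_v^*$. Write $f=P/Q$ in lowest terms with $P$ monic. Then $\deg P>\deg Q$ and $P(0)=0\ne Q(0)$. By Vieta's formula, for every $b\in\mathbb C_v$,
$$\text{the product of the roots of }P-bQ\text{ is }\kappa b, \tag{5}$$
where $\kappa=\pm Q(0)\ne0$ does not depend on $b$.

A disc $U=B(1,\varepsilon)$ with $\varepsilon<1$ is a subgroup of $\mathbb C_v^*$, whose cosets are the discs $aU=B(a,\varepsilon|a|)$. Let $\mathcal B$ be the set of cosets that meet $J$. It is finite by compactness. The zeros of $Q$ map to $\infty$, so they lie outside the closed set $J$. Choose $\varepsilon$ so small that no member of $\mathcal B$ contains one of them.

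*Claim: for each $a\in J$ there is $B\in\mathcal B$ with $f(B)\subset aU$.*

Otherwise $\|f-a\|_B>\varepsilon|a|$ for all $B\in\mathcal B$. Since the value group is dense, we can choose $b$ with
$$\varepsilon|a|<|b-a|<\min_{B\in\mathcal B}\|f-a\|_B .$$
On each $B\in\mathcal B$ the function $|Q|$ is constant, so $\|(b-a)Q\|_B<\|P-aQ\|_B$. By Lemma 2(b), $P-aQ$ and $P-bQ$ have equally many roots in each $B$. These polynomials have the same degree, and all roots of $P-aQ$ lie in $J$. Hence their roots can be paired so that paired roots lie in the same coset of $U$. By (5), $b\in aU$, contrary to the choice of $b$. This proves the claim.

Thus each member of $\mathcal B$ contains the image of some member. The members are disjoint, so this assignment is injective, and hence bijective. Therefore $f$ maps *every* member of $\mathcal B$ into a member. Their union $W$ is open, satisfies $f(W)\subset W$, and avoids $0$ and $\infty$. Lemma 2(c) gives $W\cap J=\emptyset$. But $\emptyset\ne J\subset W$. ∎

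**Corollary 7.** *If $\emptyset\ne J\subset Z$, then $f\in K_v(x)$ and $\operatorname{Per}(f)\subset Z$. If moreover $f$ is a polynomial, then $\operatorname{PrePer}(f)\subset Z$.*

*Proof.* The set $J$ is compact, and it is infinite by Lemma 2(d). For $\tau\in\operatorname{Gal}(\overline{K_v}/K_v)$ and $x\in J$, we have $\tau(f)(x)=\tau(f(x))=f(x)$. So $\tau(f)=f$, and $f\in K_v(x)$.

This Galois group therefore permutes $\operatorname{Per}(f)\setminus Z$, a set with at most one element by Proposition 6. Such an element would be fixed by the group and so would lie in $Z$. Hence the set is empty.

If $f$ is a polynomial, then $\infty\notin J$ by Lemma 2(d). By Proposition 6, all finite periodic points lie in $J$. Since $f^{-1}(J)=J$, so do all finite preperiodic points. Finally, $\infty\in Z$. ∎

## 5. Proof of Theorem 1

**(i) implies (ii) and the Bogomolov property.** Take $\sigma$ as in (i). By Proposition 3, $K^{tv}$ contains no small sequence for $\sigma(f)$. We have $\sigma(K^{tv})=K^{tv}$, and the limit formula gives $\hat h_{\sigma(f)}\circ\sigma=\hat h_f$. So $K^{tv}$ contains no small sequence for $f$. Thus, for some $\varepsilon>0$, only finitely many points of $\mathbb P^1(K^{tv})$ have $\hat h_f<\varepsilon$. Both conclusions follow, since $\hat h_f$ vanishes exactly on $\operatorname{PrePer}(f)$.

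**(ii) implies (iii).** It suffices to recall the classical proof that $\operatorname{Per}(f)$ is infinite. Let $\ell$ be a prime so large that $\lambda^\ell\ne1$ for every fixed-point multiplier $\lambda\ne1$ of $f$. At a fixed point with multiplier $1$, a local expansion $f(z)=z+az^e+\cdots$ with $a\neq0$ gives $f^\ell(z)=z+\ell az^e+\cdots$. So each fixed point of $f$ has the same multiplicity for $f^\ell$ as for $f$. The total multiplicities are $d^\ell+1>d+1$, so there is a point of exact period $\ell$.

**(iii) implies (i).** If (i) fails, Corollary 7 gives
$$\sigma(\operatorname{Per}(f))=\operatorname{Per}(\sigma(f))\subset Z\qquad\text{for all }\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K).$$
This says that $\operatorname{Per}(f)\subset\mathbb P^1(K^{tv})$.

**Polynomials.** The same argument with $\operatorname{PrePer}$ in place of $\operatorname{Per}$ shows that (iv) implies (i). Clearly (iii) implies (iv). ∎

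## 6. Addendum: Pottmeyer's conjecture

The following converse is conjectured in [P2], just after Theorem 1.1. I know of no earlier proof.

**Theorem 8.** *If (i) fails, then $K^{tv}$ does not have the Bogomolov property relative to $\hat h_f$.*

*Proof.* We perturb the equation for periodic points. Let $g$ be any of the finitely many maps $\sigma(f)$. Proposition 6 and Corollary 7 apply to $g$.

**Step 1: $g$ has an attracting fixed point, and all its other periodic points are repelling.**

A periodic point with multiplier $|\lambda|\le1$ has arbitrarily small neighbourhoods mapped into themselves by an iterate. It therefore lies outside $J(g)$, so there is at most one such point.

Suppose a fixed point has multiplier $1$, and move it to $\infty$. Then $g=P/Q$ with $P,Q$ monic of degrees $d$ and $d-1$. The *sum* of the roots of $P-bQ$ is $b$ plus a constant. Repeat the proof of Proposition 6 with this fact in place of (5), and with the additive group $B(0,\varepsilon)$ in place of $U$. We obtain a bounded open set $W\supset J(g)$ with $g(W)\subset W$, contradicting Lemma 2(c).

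Since no fixed-point multiplier equals $1$, the fixed point formula $\sum1/(1-\lambda)=1$ holds, the sum being over the fixed points [S, Theorem 1.14]. Repelling points contribute terms of absolute value less than $1$. So a non-repelling fixed point exists, and its multiplier satisfies $|1/(1-\lambda)-1|<1$. This means $|\lambda|<1$.

In particular, $g^n$ has $d^n+1$ distinct fixed points. They all lie in $Z$, and their multipliers satisfy $|\lambda-1|\ge1$.

**Step 2: perturbation.** Choose an integer $k\ge1$ such that $p^k$ exceeds a Lipschitz constant of every $g$, and put $q=p^{kn}$. Let $\gamma$ be a Möbius map given by an integer matrix congruent to the identity modulo $q^4$. We claim that the equation $g^n(x)=\gamma(x)$ has exactly one solution within chordal distance $|q|^3$ of each fixed point of $g^n$, and that this solution lies in $Z$.

Let $\mathcal O_v$ be the valuation ring of $K_v$. Move the fixed point to $0$ by conjugating with an element of $\mathrm{GL}_2(\mathcal O_v)$. This preserves $\rho$, $Z$ and the congruence. Now $|g^n|\le1$ on $B(0,|q|)$, so
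$$g^n(x)=\lambda x+\sum_{j\ge2}c_jx^j,\qquad c_j\in K_v,\quad|c_j|\le|q|^{-j}.$$
With $x=q^3u$, the equation becomes $(\lambda-1)u=qH(u)$, where $H$ is a power series over $\mathcal O_v$ converging on $B(0,1)$. The map $u\mapsto qH(u)/(\lambda-1)$ is a contraction of $B(0,1)$ that preserves $\mathcal O_v$. The claim follows.

Taking $\gamma$ to be the identity shows that the $d^n+1$ chordal balls in the claim are disjoint. For any $\gamma$ as above, the equation has at most $d^n+1$ solutions, so all of them lie in $Z$. This holds for every $g=\sigma(f)$, and $\gamma$ is defined over $\mathbb Q$. Hence all solutions of $f^n(x)=\gamma(x)$ lie in $\mathbb P^1(K^{tv})$.

**Step 3: heights.** Let $\omega$ be the attracting fixed point of $f$. Choose $\gamma_n$ to be one of the maps $x+q^4$ and $x/(1+q^4x)$ that does not fix $\omega$. Let $\alpha_n\in\mathbb P^1(K^{tv})$ be the solution of $f^n(x)=\gamma_n(x)$ near $\omega$. Then $\alpha_n\ne\omega$ and $\alpha_n\to\omega$.

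For $x\ne\omega$ close to $\omega$ we have $0<\rho(f(x),\omega)<\rho(x,\omega)$. So $\alpha_n$ is not preperiodic for large $n$. Finally, $h\circ\gamma_n\le h+\log(2q^4)$ gives
$$d^n\hat h_f(\alpha_n)=\hat h_f(\gamma_n(\alpha_n))\le\hat h_f(\alpha_n)+O(n).$$
Thus $0<\hat h_f(\alpha_n)=O(n/d^n)$ for large $n$. ∎
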